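\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{untheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
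\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\oM}{\overline{M}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Xl}{X_{\log}}
\newcommand{\OL}{\cO_\Lambda^{\log}}

\begin{document}

\title[Parabolic sheaves and monodromy]{Parabolic sheaves and monodromy \\ on the Kato-Nakayama space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the category of all parabolic sheaves on a log analytic space, for an arbitrary sheaf of real or complex weights, with the category of modules on the Kato-Nakayama space that satisfy a condition on the monodromy along the fibers. The equivalence is monoidal and extends to unbounded derived categories. This removes the quasi-coherence and saturation hypotheses from a theorem of Talpo. We show that enlarging the structure sheaf cannot in general make the monodromy condition superfluous. On a log smooth space it can be made pointwise: parabolic bundles with real weights are the H\"older continuous holomorphic vector bundles on the Kato-Nakayama space whose monodromy along the fibers is unitary.
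\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine which sheaves on the Kato-Nakayama space of a log analytic space are parabolic sheaves. Our starting point is the correspondence of Talpo \cite{talpo}, which we extend from quasi-coherent sheaves to all sheaves and complexes, and whose image we describe by monodromy.

Parabolic bundles go back to Mehta and Seshadri \cite{MS}. For rational weights they can be regarded as bundles on an orbifold, as shown by Biswas \cite{biswas}. Borne and Vistoli \cite{BV} and Talpo and Vistoli \cite{TV} turned this into an equivalence between quasi-coherent parabolic sheaves on a log scheme and quasi-coherent sheaves on its root stacks. Root stacks do not see irrational weights, and in \cite{talpo} they are replaced by the Kato-Nakayama space $\tau\colon \Xl\to X$.

To fix ideas, let $X$ be a disc with coordinate $z$, with the log structure given by the origin. A parabolic sheaf with real weights is a family of $\cO_X$-modules $E_w$, $w\in\bR$, with transitive maps $E_w\to E_{w'}$ for $w\leq w'$ and compatible identifications $E_{w+1}\cong z^{-1}\cO_X\otimes E_w$. The space $\Xl$ is obtained by replacing the origin with a circle. It carries a sheaf of rings $\OL$, which is generated over the holomorphic functions by the branches of $\log z$ and of $z^\lambda$, $\lambda\geq 0$. A module $F$ over this sheaf gives the parabolic sheaf
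$$
\Phi(F)_w=\tau_*(F\otimes L_w),\qquad L_w=z^{-w}\OL .
$$

In general the log structure is a map $M\to\cO_X$, and the weights form a sheaf of monoids $\Lambda$ containing $\oM=M/\cO_X^\times$. The main result of \cite{talpo} states that $\Phi$ is an equivalence between quasi-coherent objects on the two sides. It assumes that $X$ is fine and saturated, and that $\Lambda$ lies in the real cone $\oM_\bR$, has local charts and is $\oM^\gp$-saturated. Quasi-coherence has a special meaning there: over the preimage of a small open set of $X$, the module must be a filtered colimit of cokernels of maps between finite sums of the $L_w$. To apply that theorem to a given module, even to a vector bundle, one must therefore first find a presentation along whole fibers of $\tau$.

We replace this with a condition on stalks. The fiber $T_x=\tau^{-1}(x)$ is a real torus with fundamental group $\Gamma_x=\Hom(\oM_x^\gp,\bZ)$. Call an $\OL$-module \emph{admissible at $x$} if it is locally constant on $T_x$, and its stalk at a point of $T_x$ is the sum of the generalized eigenspaces of $\Gamma_x$ for the characters $\gamma\mapsto e^{2\pi i\gamma(w)}$, $w\in\Lambda_x^\gp$. For $\Lambda=\oM_\bR$, the second requirement says that the monodromy is locally finite with eigenvalues of modulus one. A module is \emph{admissible} if it is so at every point.

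\begin{maintheorem}[Theorem \ref{thm:main}]
Let $X$ be a fine log analytic space with $\oM^\gp$ torsion-free, and let $\Lambda$ be any sheaf of monoids with $\oM\subseteq\Lambda\subseteq\oM^\gp\otimes\bC$. Then $\Phi$ is an exact symmetric monoidal equivalence
$$
\{\text{admissible $\OL$-modules}\}\cong \Mod(X,\Lambda)
$$
onto the category of all parabolic sheaves with weights in $\Lambda$. It identifies the unbounded derived category of $\Mod(X,\Lambda)$ with the full subcategory of $D(\OL)$ of complexes with admissible cohomology. Finitely presented parabolic sheaves correspond to the admissible modules that are finitely presented in the ordinary sense, that is, locally on $\Xl$.
\end{maintheorem}

The equivalence of \cite{talpo} is recovered by restriction when $\Lambda=\Lambda^\gp\cap\oM_\bR$, as for $\frac1n\oM$, $\oM_\bQ$ and $\oM_\bR$. For some of the other sheaves of weights allowed there, the statement needs a correction, which our theorem supplies (see Section \ref{sec:comparison}).

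One would like even more to have a structure sheaf on $\Xl$ for which \emph{all} finitely presented modules are parabolic. We prove that this is impossible. If a stratum with non-trivial log structure has positive dimension, then near that stratum no sheaf of algebras over the real powers has this property (Theorem \ref{thm:nogo}). The next best thing is a condition on the finite-dimensional fibers of a bundle, instead of its stalks. This fails for $\OL$ (Example \ref{ex:zz}), but it holds for a natural sheaf of functions. For $X$ log smooth, let $\cH$ be the sheaf of H\"older continuous functions on $\Xl$ that are holomorphic in the interior. A vector bundle on the locally ringed space $(\Xl,\cH)$ restricts to a flat bundle on every $T_x$.

\begin{untheorem}[Theorem \ref{thm:bundles}]
Let $X$ be a fine saturated log analytic space which is log smooth over $\bC$. Then $\Phi$ is an equivalence between vector bundles on $(\Xl,\cH)$ with unitary monodromy on each fiber of $\tau$, and parabolic bundles on $X$ with real weights.
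\end{untheorem}

Here parabolic bundles are locally direct sums of parabolic line bundles, i.e.\ locally abelian in the terminology of \cite{IS}, and $X$ may have arbitrary toric singularities.

Let us say what is taken from earlier work. The sheaf $\OL$ and the functor $\Phi$ are those of \cite{talpo}, and rest on a construction of Ogus \cite{ogus}. Our inverse functor is a chart-free form of the local one in \cite{talpo}. The vanishing of higher direct images is proved as in \cite[Proposition 3.7]{IKN} and \cite[Proposition 2.2.10]{KU}; the former already gives full faithfulness when $\Lambda=\oM$, and \cite{IKN} also treats the Kummer \'etale site, which corresponds to rational weights. The description of the image uses the difference analogue of Kashiwara's lemma. The closest relatives of Theorem \ref{thm:bundles} are the theorems that extend a Hermitian holomorphic bundle with controlled curvature to a parabolic bundle across a normal crossings divisor \cite{simpson, biquard, mochizuki} (see also \cite{FFO}). We do not use them, but solving a $\bar\partial$-equation with an exponential weight on a cylinder is a standard technique of that subject. For Kato-Nakayama spaces as complex manifolds with generalized corners, see \cite{AJ}.

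\subsection*{Outline}
Section \ref{sec:prelim} recalls the Kato-Nakayama space, its sheaves of rings, and parabolic sheaves. In Section \ref{sec:sheaves} we study admissible modules and construct a left adjoint of $\Phi$. Section \ref{sec:correspondence} proves the Main Theorem, compares it with \cite{talpo}, and shows that a monodromy condition is needed. Section \ref{sec:bundles} treats vector bundles over $\cH$, first for normal crossings and then for toric singularities.

\subsection*{Notations and conventions}
Analytic spaces are Hausdorff, and monoids and rings are commutative. Throughout, $X$ is a fine log analytic space with log structure $\alpha\colon M\to\cO_X$, such that $\oM^\gp$ is torsion-free; this is automatic if $X$ is saturated. We write $M$ multiplicatively and $\oM$ additively, and $m\mapsto\bar m$ is the projection. For a monoid $P$, the real cone that it spans in $P^\gp\otimes\bR$ is $P_\bR$, and likewise for sheaves. We fix a sheaf of monoids $\oM\subseteq\Lambda\subseteq\oM^\gp\otimes\bC$ and put $W=\Lambda^\gp$. For modules on a ringed space, ``finite type'' and ``finitely presented'' have their ordinary local meaning.

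\section{Preliminaries}\label{sec:prelim}

\subsection{The Kato-Nakayama space}
We refer to \cite{KN} for the following. A point of $\Xl$ over $x\in X$ is a homomorphism $M_x^\gp\to\bS^1$ that sends each unit $u$ to $u(x)/|u(x)|$. The fiber $T_x$ is a torsor under $\Hom(\oM_x^\gp,\bS^1)$. The map $\tau$ is proper. Hence the sets $\tau^{-1}U$, for $U\ni x$ open, form a basis of neighborhoods of $T_x$, and $(R^q\tau_*F)_x=H^q(T_x,F)$ for every abelian sheaf $F$.

The sheaf of logarithms $\cL$ is an extension of $\tau^{-1}M^\gp$ by $2\pi i\bZ$, and fits in an exact sequence
\begin{equation}\label{eq:L}
0\to\tau^{-1}\cO_X\to\cL\to\tau^{-1}\oM^\gp\to0 .
\end{equation}
It is locally constant on $T_x$. We identify $\pi_1(T_x)$ with $\Gamma_x=\Hom(\oM_x^\gp,\bZ)$, with the sign for which the monodromy is $\gamma\ell=\ell+2\pi i\gamma(\bar\ell)$.

The sheaf $\cO_X^{\log}$ is the universal $\tau^{-1}\cO_X$-algebra with an additive map from $\cL$ extending the structure map. It is also locally constant on $T_x$. Let $y\in T_x$, let $\ell_1,\dots,\ell_r\in\cL_y$ lift a basis of $\oM_x^\gp$, and let $\gamma_1,\dots,\gamma_r$ be the dual basis. With $t_j=\ell_j/2\pi i$ we have
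$$
\cO^{\log}_{X,y}=\cO_{X,x}\otimes_\bC\bC[t],\qquad \bC[t]=\bC[t_1,\dots,t_r],\qquad \gamma_jt_k=t_k+\delta_{jk}.
$$

\subsection{Powers of sections of $M$}\label{sec:powers}
We follow \cite[Section 3.3]{ogus} and \cite[Section 4]{talpo}. Tensor \eqref{eq:L} with $\bC$ over $\bZ$, and push out along $f\otimes c\mapsto e^{cf}$. The result is an extension
$$
1\to\tau^{-1}\cO_X^\times\to\cG\to\tau^{-1}(\oM^\gp\otimes\bC)\to0,
$$
whose projection we denote by $n\mapsto\bar n$. The preimage of $\tau^{-1}\oM^\gp$ is $\tau^{-1}M^\gp$. Let $M_\Lambda$ and $M_W$ be the preimages of $\tau^{-1}\Lambda$ and $\tau^{-1}W$. On $T_x$ the sheaf $\cG$ is locally constant, with monodromy
$$
\gamma n=\chi_{\bar n}(\gamma)\,n,\qquad\text{where}\quad \chi_w(\gamma)=e^{2\pi i\gamma(w)} .
$$
Note that $\chi_w=\chi_{w'}$ exactly when $w-w'\in\oM_x^\gp$.

Suppose that $P\to M$ is a chart with $P^\gp$ free. Locally on $\Xl$ we can lift $P^\gp\to\tau^{-1}M^\gp$ to $\cL$, and we get a homomorphism $P^\gp\otimes\bC\to\cG$, denoted $w\mapsto z^w$. A different lift multiplies $z^w$ by a constant that depends only on $w$ modulo $P^\gp$.

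For $w\in W(U)$, the lifts of $w$ to $\cG$ form a torsor. Let $N_w$ be the associated invertible $\tau^{-1}\cO_X$-module on $\tau^{-1}U$, so that $N_w\otimes N_{w'}=N_{w+w'}$. Tensor products with $N_w$ are always over $\tau^{-1}\cO_X$. Put
$$
\cO_\Lambda=\tau^{-1}\cO_X\otimes_{\bZ[\tau^{-1}M]}\bZ[M_\Lambda],\qquad
\OL=\cO_\Lambda\otimes_{\tau^{-1}\cO_X}\cO_X^{\log},
$$
and $L_w=\OL\otimes N_{-w}$. We write $\alpha\colon M_\Lambda\to\cO_\Lambda$ for the canonical map. These are the objects of \cite[Section 4.3]{talpo}, and their construction needs no hypothesis on $\Lambda$.

The sheaf $\cO_\Lambda$ is locally constant on $T_x$. A splitting of $\cL_y\to\oM^\gp_x$ gives
\begin{equation}\label{eq:stalk}
\cO_{\Lambda,y}\cong\cO_{X,x}\otimes_{\bC[\oM_x]}\bC[\Lambda_x].
\end{equation}
This ring is graded by $W_x/\oM_x^\gp$, and $\Gamma_x$ acts by $\chi_w$ in degree $w$. Suppose that $X$ is saturated and $\Lambda\subseteq\oM_\bR$. Then the part of degree zero is $\cO_{X,x}$. Moreover $\fm_x$ and $\Lambda_x\setminus\{0\}$ generate a graded ideal $\fn_y$, with quotient $\bC$ and with degree zero part $\fm_x$.

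\subsection{Parabolic sheaves}

\begin{definition}\label{def:par}
A \emph{parabolic sheaf} $E$ with weights in $\Lambda$ consists of an $\cO_U$-module $E_w$ for every open $U\subseteq X$ and $w\in W(U)$, with transitive identifications $E_w|_{U'}=E_{w|_{U'}}$, and of $\cO_U$-linear maps
$$
s_\lambda\colon E_w\to E_{w+\lambda}\quad(\lambda\in\Lambda(U)),\qquad
\iota_m\colon E_w\to E_{w-\bar m}\quad(m\in M^\gp(U)).
$$
These maps are compatible with restriction, commute with each other, and satisfy $s_0=\iota_1=\id$, $s_\lambda s_\mu=s_{\lambda+\mu}$, $\iota_m\iota_{m'}=\iota_{mm'}$, and $s_{\bar m}\iota_m=\alpha(m)$ for $m\in M(U)$.
\end{definition}

This restates the definition of \cite[Section 3]{talpo}, which follows \cite{BV}. There, the maps $\iota_m$ appear as isomorphisms of $E_{w+a}$ with the twist of $E_w$ by the line bundle attached to $a\in\oM^\gp$. A local lift $m$ of $a$ gives a generator $m^\vee$ of that line bundle, and the isomorphism is $e\mapsto m^\vee\otimes\iota_m(e)$.

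Parabolic sheaves form an abelian category $\Mod(X,\Lambda)$, with kernels and colimits computed on the \emph{pieces} $E_w$. For $w\in W_x$ we have the stalk $E_{w,x}$. A \emph{bilinear map} $(E,E')\to E''$ is a family of $\cO$-bilinear maps $E_w\times E'_{w'}\to E''_{w+w'}$, compatible with restriction, that commute with $s_\lambda$ and $\iota_m$ in each variable. The \emph{tensor product} is the target of the universal bilinear map. Its existence will come out of the proof of Theorem \ref{thm:main}.

\section{Sheaves on the Kato-Nakayama space}\label{sec:sheaves}

\subsection{Admissible modules}
For a representation $V$ of $\Gamma_x$ and a character $\chi$, let $V^\chi$ be the eigenspace. Let $V^{(\chi)}$ be the space of vectors killed by a power of $\gamma-\chi(\gamma)$ for each $\gamma\in\Gamma_x$.

\begin{definition}
An $\OL$-module $F$ is \emph{admissible at $x$} if $F|_{T_x}$ is locally constant and $F_y=\sum_{w\in W_x}F_y^{(\chi_w)}$ for $y\in T_x$. It is \emph{admissible} if this holds for all $x\in X$.
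\end{definition}

Admissibility at $x$ is preserved by kernels, cokernels, direct sums and tensor products. A finitely presented module is automatically locally constant on $T_x$, because there it is locally the cokernel of a map of locally constant sheaves.

\begin{lemma}\label{lem:difference}
Let $\chi$ be a character of $\Gamma_x$, and $\bC_\chi$ the corresponding representation.
\begin{itemize}
\item[(a)] If $C$ is a vector space with trivial action, then $H^q(\Gamma_x,C\otimes\bC_\chi\otimes\bC[t])$ equals $C$ for $q=0$ and $\chi=1$, and vanishes in all other cases.
\item[(b)] If $V$ is a $\bC[t]$-module with a semilinear action of $\Gamma_x$, then multiplication $\bC[t]\otimes_\bC V^\chi\to V^{(\chi)}$ is bijective.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The Koszul complex that computes the cohomology is the tensor product of $C$ and of the complexes $\chi(\gamma_j)\gamma_j-1\colon\bC[t_j]\to\bC[t_j]$. This map is bijective if $\chi(\gamma_j)\neq1$. Otherwise it is surjective with kernel $\bC$.

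(b) The action on $\bC[t]$ is locally unipotent, so $V^{(\chi)}$ is a submodule. After twisting we may assume that $\chi=1$ and $V=V^{(1)}$. Put $\nabla=\gamma_r-1$. If $\nabla v=0$, then $\nabla\big(\binom{t_r}{k}v\big)=\binom{t_r}{k-1}v$. Applying $\nabla^d$ to a relation $\sum_{k\leq d}\binom{t_r}{k}v_k=0$ with $v_k\in\ker\nabla$ gives $v_d=0$. So $\bC[t_r]\otimes\ker\nabla\to V$ is injective. If $\nabla^{d+1}v=0$, then $\nabla^d$ kills $v-\binom{t_r}{d}\nabla^dv$, so the map is surjective by induction on $d$. Finally, $\ker\nabla$ is stable under $t_j$ and $\gamma_j$ for $j<r$, and we conclude by induction on $r$.
\end{proof}

\subsection{A pair of adjoint functors}\label{sec:adjoint}
For an $\cO_\Lambda$-module $F$, set
$$
\Phi(F)_w=\tau_*(F\otimes N_{-w}).
$$
This is a parabolic sheaf for the maps $\iota_m(f\otimes\nu)=f\otimes m\nu$ and $s_\lambda(f\otimes\nu)=\alpha(n)f\otimes n^{-1}\nu$, where $n$ is any local lift of $\lambda$. On $\OL$-modules it is the functor of \cite{talpo}.

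Conversely, let $E$ be a parabolic sheaf. A section $w$ of $\tau^{-1}W$ on an open set $\Omega\subseteq\Xl$ comes locally from sections of $W$. The inverse images of the corresponding pieces glue to a $\tau^{-1}\cO_X$-module $\tau^{-1}E_w$ on $\Omega$. Consider the sheaf associated with
$$
\Omega\mapsto\bigoplus_{n\in M_W(\Omega)}\Gamma(\Omega,\tau^{-1}E_{\bar n}),
$$
and write $e\cdot n$ for the section $e$ in the summand $n$. Let $\Psi_0(E)$ be its quotient by the relations
\begin{equation}\label{eq:relation}
e\cdot n=\iota_m(e)\cdot m^{-1}n\qquad(m\in\tau^{-1}M^\gp).
\end{equation}
A section $n'$ of $M_\Lambda$ acts on $\Psi_0(E)$ by $e\cdot n\mapsto s_{\bar n'}(e)\cdot n'n$. For $m\in\tau^{-1}M$ we have $s_{\bar m}(e)\cdot mn=\iota_ms_{\bar m}(e)\cdot n=\alpha(m)e\cdot n$. Hence $\Psi_0(E)$ is an $\cO_\Lambda$-module. For a sheaf of $\cO_\Lambda$-algebras $\cB$ we put
$$
\Psi_\cB(E)=\Psi_0(E)\otimes_{\cO_\Lambda}\cB,
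$$
and we write simply $\Psi$ when $\cB=\OL$. All these functors commute with restriction to open subsets of $X$.

\begin{lemma}\label{lem:adjoint}
The functor $\Psi_\cB$ is left adjoint to $\Phi\colon\Mod(\cB)\to\Mod(X,\Lambda)$. If $\Sigma\subseteq W_x$ is a set of representatives modulo $\oM_x^\gp$, then $e\otimes n\mapsto e\cdot n$ gives an isomorphism
\begin{equation}\label{eq:fiber}
\bigoplus_{w\in\Sigma}E_{w,x}\otimes_{\cO_{X,x}}N_w|_{T_x}\cong\Psi_0(E)|_{T_x}.
\end{equation}
\end{lemma}

\begin{proof}
For a unit $u$ we have $\iota_u=u$, so \eqref{eq:relation} gives $e\cdot un=ue\cdot n$. Thus $e\otimes n\mapsto e\cdot n$ is well defined. The stalk $\Psi_0(E)_y$ is the module of coinvariants of $M_x^\gp$ in $\bigoplus_{n\in M_{W,y}}E_{\bar n,x}$. This group permutes the summands freely, and its set of orbits is $W_x/\oM_x^\gp$. This proves \eqref{eq:fiber}.

For the adjunction we may take $\cB=\cO_\Lambda$. Given $\phi\colon\Psi_0(E)\to F$, define $\phi_w\colon E_w\to\Phi(F)_w$ by
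$$
\phi_w(e)=\phi(e\cdot n)\otimes n^{-1},
$$
for any local lift $n$ of $w$. Conversely, given $\cO$-linear maps $\phi_w$ compatible with restriction, the same formula defines $\phi$ on the symbols $e\cdot n$. It respects \eqref{eq:relation} exactly when the $\phi_w$ commute with the $\iota_m$. It is $M_\Lambda$-equivariant exactly when they commute with the $s_\lambda$.
\end{proof}

Let $F$ be an $\cO_\Lambda$-module which is locally constant on $T_x$. A generator of $N_{w,y}$ identifies $\Phi(F)_{w,x}$ with $F_y^{\chi_w}$. By \eqref{eq:fiber}, the stalk at $y$ of the counit $\Psi_0\Phi(F)\to F$ is therefore the inclusion
\begin{equation}\label{eq:counit}
\bigoplus_{w\in\Sigma}F_y^{\chi_w}\subseteq F_y .
\end{equation}
For $w\in W(U)$ define the \emph{parabolic line bundle} $\cO(w)=\Phi(\cO_\Lambda\otimes N_{-w})$ on $U$. Its pieces are $\cO(w)_v=\cO(0)_{w+v}$. From \eqref{eq:stalk} and \eqref{eq:counit} we get
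\begin{equation}\label{eq:line}
\Psi_0(\cO(w))=\cO_\Lambda\otimes N_{-w},\qquad\Psi(\cO(w))=L_w .
\end{equation}

\begin{definition}\label{def:fp}
A parabolic sheaf is a \emph{parabolic bundle} if locally on $X$ it is a finite direct sum of sheaves $\cO(w)$. It is \emph{finitely presented} if locally it is the cokernel of a map between two such sums.
\end{definition}

\section{The correspondence}\label{sec:correspondence}

\begin{theorem}\label{thm:main}
Let $X$ be a fine log analytic space with $\oM^\gp$ torsion-free, and let $\oM\subseteq\Lambda\subseteq\oM^\gp\otimes\bC$ be any sheaf of monoids.
\begin{enumerate}
\item The functors $\Psi$ and $\Phi$ are quasi-inverse exact symmetric monoidal equivalences between $\Mod(X,\Lambda)$ and the category of admissible $\OL$-modules.
\item The functor $\Psi\colon D(\Mod(X,\Lambda))\to D(\OL)$ between unbounded derived categories is fully faithful. Its essential image consists of the complexes with admissible cohomology sheaves.
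\item A parabolic sheaf $E$ is finitely presented if and only if $\Psi(E)$ is. A finitely presented $\OL$-module that is admissible at $x$ is admissible at all points near $x$.
\item If $X$ is saturated and $\Lambda\subseteq\oM_\bR$, then $E$ is a parabolic bundle if and only if $\Psi(E)$ is locally free of finite rank.
\end{enumerate}
\end{theorem}

\begin{example}
The mechanism is visible on the standard log point with $\Lambda=\bR_{\geq0}$. A parabolic sheaf is then an $\bR/\bZ$-graded module $E$ over $B=\bC[z^\lambda\mid\lambda\geq0]/(z)$. The sheaf $\Psi(E)$ is the local system on $\bS^1$ with stalk $E[t]$, on which the monodromy sends $t$ to $t+1$ and acts by $e^{2\pi iw}$ on the part of $E$ of degree $w$. One recovers $E$ as the sum of the eigenspaces. By Lemma \ref{lem:difference}(b), all Jordan blocks in an admissible module come from the variable $t$, so every admissible module has this form.
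\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We divide the argument into steps.

\medskip
\emph{The unit}:
\medskip

By \eqref{eq:fiber}, the sheaf $\Psi(E)$ is locally constant on $T_x$, with stalk
$$
\Psi(E)_y\cong\bigoplus_{v\in\Sigma}E_{v,x}\otimes_\bC\bC_{\chi_v}\otimes_\bC\bC[t].
$$
So $\Psi$ is exact and takes admissible values. Injective modules stay injective after restriction to an open set and after tensoring with an invertible sheaf, and they are flasque. Hence, for every $\OL$-module $F$,
\begin{equation}\label{eq:derived}
R^q\Phi(F)_{w,x}=H^q(T_x,F\otimes N_{-w}).
\end{equation}
Take $F=\Psi(E)$, and choose $\Sigma$ containing $w$. The cohomology of a locally constant sheaf on $T_x$ is the group cohomology of $\Gamma_x$, which commutes with direct sums. Lemma \ref{lem:difference}(a) shows that the unit $E\to\Phi\Psi(E)$ is an isomorphism, and that $R^q\Phi(\Psi(E))=0$ for $q>0$.

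\medskip
\emph{The counit}:
\medskip

Let $F$ be admissible at $x$. By \eqref{eq:counit}, the stalk of $\Psi\Phi(F)\to F$ at $y\in T_x$ is the multiplication map
\begin{equation}\label{eq:generated}
\bC[t]\otimes_\bC\bigoplus_{w\in\Sigma}F_y^{\chi_w}\to F_y=\bigoplus_{w\in\Sigma}F_y^{(\chi_w)} .
\end{equation}
It is bijective by Lemma \ref{lem:difference}(b). So $\Psi$ and $\Phi$ are quasi-inverse, and admissible modules are $\Phi$-acyclic.

\medskip
\emph{Tensor products}:
\medskip

As in Lemma \ref{lem:adjoint}, maps $\phi\colon\Psi(E)\otimes_{\OL}\Psi(E')\to F$ correspond to bilinear maps $b\colon(E,E')\to\Phi(F)$, by the formula
$$
b(e,e')=\phi\big((e\cdot n)\otimes(e'\cdot n')\big)\otimes(nn')^{-1}.
$$
The module $\Psi(E)\otimes\Psi(E')$ is admissible, so it equals $\Psi(G)$ for some $G$. Taking $F=\Psi(E'')$, we see that $\Hom(G,E'')$ is the set of bilinear maps $(E,E')\to E''$. Thus $G=E\otimes E'$. The same holds with any number of factors, so the associativity and symmetry constraints correspond. The unit object is $\cO(0)$. This proves (1).

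\medskip
\emph{Derived categories}:
\medskip

The exact functor $\Psi$ passes to derived categories, where $R\Phi$ is its right adjoint. Whether the unit and counit are isomorphisms is a local question on $X$. We may thus assume that all $T_x$ have dimension at most $r$. Then $R^q\Phi=0$ for $q>r$ by \eqref{eq:derived}, so the spectral sequence $R^p\Phi(H^qK)\Rightarrow H^{p+q}(R\Phi K)$ converges for every complex $K$, bounded or not. If the sheaves $H^qK$ are admissible, it gives $H^q(R\Phi K)=\Phi(H^qK)$. Hence the unit at any complex, and the counit at such a $K$, induce on cohomology the isomorphisms of (1). This proves (2).

\medskip
\emph{Finite presentation}:
\medskip

Let $F$ be of finite type and admissible at $x$. By \eqref{eq:generated}, the module $F_y$ is generated by finitely many eigenvectors, with characters $\chi_{w_1},\dots,\chi_{w_d}$. The $i$-th of them gives a section of $F\otimes N_{-w_i}$ on $T_x$, which extends to a neighborhood of $T_x$. We obtain a map
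\begin{equation}\label{eq:surjection}
\textstyle\bigoplus_{i=1}^dL_{-w_i}\to F .
\end{equation}
Its cokernel is of finite type, locally constant on $T_x$, and zero at $y$. So it vanishes on $T_x$, and then on some $\tau^{-1}U$.

If $F$ is finitely presented, the kernel of \eqref{eq:surjection} is again of finite type and admissible at $x$. Repeating the argument, we write $F$ over a smaller $\tau^{-1}U$ as the cokernel of a map between finite sums of sheaves $L_w$. By (1) and \eqref{eq:line}, this restriction of $F$ is the image under $\Psi$ of a finitely presented parabolic sheaf. Conversely, $\Psi$ preserves finite presentation by \eqref{eq:line}. This proves (3).

\medskip
\emph{Bundles}:
\medskip

Under the hypotheses of (4), let $F$ be admissible and locally free of rank $d$. The sum $G$ of the eigenspaces in $F_y$ is a graded $\cO_{\Lambda,y}$-module. By \eqref{eq:generated} we have $G\cong F_y/(t_1,\dots,t_r)F_y$, so $G$ is free of rank $d$ as an ungraded module. Take a minimal finite set of homogeneous generators $g_i$ of $G$. Their images in $G/\fn_yG$ are linearly independent. Otherwise, after renumbering and taking homogeneous components, we would have $g_1=bg_1+\sum_{i>1}b_ig_i$ with $b\in\fm_x$, against minimality. So there are exactly $d$ of them. For these generators, \eqref{eq:surjection} is a surjection between locally free modules of rank $d$, hence an isomorphism. The converse follows from \eqref{eq:line}.
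\end{proof}

\subsection{Comparison with the quasi-coherent correspondence}\label{sec:comparison}
The proof of (3) shows that the modules called finitely presented in \cite{talpo} are exactly the admissible modules that are finitely presented in the ordinary sense. Since $\Psi$ commutes with colimits, it also matches the objects on the two sides that are, locally on $X$, filtered colimits of such. It remains to compare Definition \ref{def:fp} with the one used in \cite{talpo} for parabolic sheaves.

\begin{lemma}\label{lem:pieces}
Assume that $X$ is saturated and $\Lambda=W\cap\oM_\bR$. Let $P\to M$ be a chart with $P$ fine and saturated and $P^\gp$ free, and let $w\in P^\gp\otimes\bR$ map to a section of $W$. Put $P_w=\{a\in P^\gp\mid a+w\in P_\bR\}$. Then
$$
\cO(0)_w\cong\cO_X\otimes_{\bC[P]}\bC[P_w],
$$
and this sheaf is coherent.
\end{lemma}

\begin{proof}
Send $a\in P_w$ to $\alpha(z^{a+w})\otimes z^{-w}$, which does not depend on the branch. We check that the resulting map is bijective on stalks. The stalk $\cO(0)_{w,x}$ is the $\chi_w$-eigenspace of $\cO_{\Lambda,y}$. By the hypothesis on $\Lambda$, it is $\cO_{X,x}\otimes_{\bZ[M_x]}\bZ[J]$, where $J=\{m\in M_x^\gp\mid\bar m+w\in\oM_{\bR,x}\}$. Let $F$ be the face of $P$ that maps to units at $x$. Then $M_x^\gp=(\cO_{X,x}^\times\times P^\gp)/F^\gp$. Since $P_\bR+F^\gp\otimes\bR=P_\bR+F^\gp$, we have
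$$
M_x=\big(\cO_{X,x}^\times\times(P+F^\gp)\big)/F^\gp,\qquad J=\big(\cO_{X,x}^\times\times(P_w+F^\gp)\big)/F^\gp .
$$
So $\bZ[J]=\bZ[M_x]\otimes_{\bZ[P]}\bZ[P_w]$, as required. Finally, choose $p\in P$ with $p-w\in P_\bR$. Then $p+P_w\subseteq P$, so $\bC[P_w]$ is isomorphic to an ideal of the noetherian ring $\bC[P]$.
\end{proof}

For an $\oM^\gp$-stable subsheaf $R\subseteq W$, let $\Res$ be the functor that keeps only the pieces with weights in $R$. It is exact and has a fully faithful left adjoint $\Ind$ \cite[Section 3.2.1]{talpo}. One says that $E$ is \emph{induced from $R$} if the counit $\Ind\,\Res\,E\to E$ is an isomorphism.

\begin{proposition}
Assume that $X$ is saturated and $\Lambda=W\cap\oM_\bR$. A parabolic sheaf is finitely presented if and only if its pieces are coherent and it is locally induced from a finite union of $\oM^\gp$-orbits.
\end{proposition}

The second condition is the definition in \cite{talpo}. So for these $\Lambda$, Theorem \ref{thm:main} contains \cite[Theorem 5.1]{talpo}.

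\begin{proof}
By Theorem \ref{thm:main} we have $\Hom(\cO(-w),E)=\Hom(L_{-w},\Psi(E))=\Gamma(E_w)$. Let $w$ be a section of $R$. The counit of $\cO(-w)$ is bijective on the piece of weight $w$, so it has a section. Thus $\cO(-w)$ is a retract of an induced sheaf, and is itself induced. Cokernels of maps between induced sheaves are induced. Together with Lemma \ref{lem:pieces}, this proves the ``only if'' part.

Conversely, let $E$ have coherent pieces and be induced from the union $R$ of the orbits of $w_1,\dots,w_k$. Locally there is a map $G_0\to E$ from a finite sum of copies of the $\cO(-w_i)$ which is surjective in the weights $w_i$, hence in all weights of $R$. Its kernel has coherent pieces, so it receives a map $G_1\to\ker$ of the same kind. The map from the cokernel of $G_1\to G_0$ to $E$ is an isomorphism after applying $\Res$. Both sheaves are induced, so it is an isomorphism.
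\end{proof}

\begin{remark}
The hypothesis on $\Lambda$ cannot be weakened to $\oM^\gp$-saturation. Let $X$ be the disc, let $c>0$ be irrational, and let $\Lambda$ have stalk $\{kc+l\geq0\mid k\in\bN,\ l\in\bZ\}$ at the origin, as in the first example of \cite[Section 3.3]{talpo}. The characters of $L_{-c}$ on $T_0$ are $\chi_{(k+1)c}$ with $k\geq0$, and none of them is trivial. So $\Phi(\OL)_{-c}=\tau_*L_{-c}$ is the extension by zero of the structure sheaf of the punctured disc, which is not coherent. For such weights, the assertion of \cite[Theorem 5.1]{talpo} fails if finitely presented parabolic sheaves are required to have coherent pieces. It holds with Definition \ref{def:fp}.
\end{remark}

\subsection{The need for a monodromy condition}
Let $p$ be a section of $M$ and $h$ a holomorphic function. We denote by $N(p,h)$ the invertible $\tau^{-1}\cO_X$-module generated by the formal branches of $p^h$. It has a generator $[\ell]$ for each local logarithm $\ell\in\cL$ of $p$, with the relation $[\ell+2\pi i]=e^{2\pi ih}[\ell]$.

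\begin{theorem}\label{thm:nogo}
Let $X$ be saturated and $\Lambda=\oM_\bR$. Let $x$ be a point with $\oM_x\neq0$, which is not isolated in the locus where $\oM^\gp$ has the same rank as at $x$. Let $U$ be a sufficiently small open neighborhood of $x$. Then there is no sheaf of $\cO_\Lambda$-algebras $\cB$ on $\tau^{-1}U$ for which $\Psi_\cB$ is an equivalence from finitely presented parabolic sheaves on $U$ to finitely presented $\cB$-modules.
\end{theorem}

\begin{proof}
Choose a chart with $P=\oM_x$ near $x$, and an element $0\neq p\in P$. The locus $Z$ where $P\to\oM$ is bijective on stalks is an analytic set of positive dimension at $x$. Take a holomorphic function $h$ with $h(x)=0$ which is non-constant on an irreducible germ of curve in $(Z,x)$. Then $h$ maps neighborhoods of $x$ in $Z$ onto neighborhoods of $0$. Let $U$ be so small that the chart and $h$ are defined on it.

Suppose that $\Psi_\cB$ is an equivalence. Then $\cB\otimes N(p,h)\cong\Psi_\cB(E)$ for a finitely presented $E$. Let $x'\in Z$ be a point where $c=h(x')$ is real, and let $\fm\subseteq\cO_U$ be its ideal sheaf. Sending $[\ell]$ to the image of $\ell\otimes c$ in $\cG$ identifies $N(p,h)$ with $N_{cp}$ modulo $\fm$. Since $\Psi_\cB$ is right exact and $\cO_U$-linear, it takes isomorphic values on $E/\fm E$ and $\cO(-cp)/\fm\cO(-cp)$. These sheaves are finitely presented, so they are isomorphic. It follows that $\Gamma_{x'}$ acts on $\Psi_0(E)_{y'}/\fn_{y'}\Psi_0(E)_{y'}\cong\bC$ by $\chi_{cp}$, for $y'\in T_{x'}$.

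On the other hand, near $x$ the sheaf $E$ is a quotient of a finite sum $\bigoplus_i\cO(-w_i)$, with $w_i\in P^\gp\otimes\bR$. For $x'$ near $x$ this forces $cp\in\bigcup_i(w_i+P^\gp)$. This set is countable, while $c$ takes all values in an interval, a contradiction.
\end{proof}

\begin{example}\label{ex:zz}
Admissibility cannot be tested on infinitesimal neighborhoods of points. On the disc with real weights, take the line bundle $F=\OL\otimes N(z,z)$. Each $F/z^kF$ is admissible, because $e^{2\pi iz}$ is unipotent modulo $z^k$. But $F$ is not: the translates $e^{2\pi ijz}[\ell]$, $j\in\bZ$, of a generator are linearly independent over $\bC$. The reason is that the function $z^z$ is missing from $\OL$, and this suggests the sheaf of rings of the next section.
\end{example}

\section{Vector bundles with unitary monodromy}\label{sec:bundles}

From now on $X$ is fine, saturated and log smooth over $\bC$, and $\Lambda=\oM_\bR$. Locally, $X$ is an open subset of an affine toric variety $Y=\Hom(P,\bC)$ with its toric log structure. The locus $X^*$ where the log structure is trivial is open and dense in $\Xl$. The sections of $W$ are the $\bR$-Cartier divisors supported on $X\setminus X^*$, and $\lfloor w\rfloor$ denotes the Weil divisor obtained by rounding down.

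\subsection{H\"older functions}
Generators of $P$ and a basis of $P^\gp$ embed $Y_{\log}\subseteq Y\times\Hom(P^\gp,\bS^1)$ in a Euclidean space, and we use the induced distance. In such coordinates, a morphism of log spaces is given by holomorphic functions, and by monomials in the circle coordinates multiplied by phases $u/|u|$ of units. It is therefore locally Lipschitz. So the following sheaf is well defined and compatible with pullback.

\begin{definition}
We denote by $\cH$ the sheaf of functions on $\Xl$ that are holomorphic on $X^*$ and are locally H\"older continuous of some positive exponent. A \emph{vector bundle} on $\Xl$ is a locally free $\cH$-module $V$ of finite rank. Its fiber at $y$ is denoted by $V|_y$.
\end{definition}

The stalks of $\cH$ are local rings with residue field $\bC$. On $X^*$ we have $\cO_\Lambda=\cO_{X^*}$, so sections of $\cO_\Lambda$ define functions there. For $w\in P_\bR$ the branches of $z^w$ extend to H\"older functions. Hence $\cH$ is an $\cO_\Lambda$-algebra. We put
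$$
\cH(w)=\cH\otimes N_{-w}=z^{-w}\cH=\Psi_\cH(\cO(w)),\qquad V(w)=V\otimes_\cH\cH(w).
$$

\begin{lemma}\label{lem:functions}
Let $X$ be open in $Y$.
\begin{itemize}
\item[(a)] If $O$ is a torus orbit, the restriction of a section of $\cH$ to $\tau^{-1}O$ is locally the pullback of a holomorphic function on $O$. In particular it is locally constant on the fibers of $\tau$.
\item[(b)] We have $\cO(0)_w=\tau_*\cH(w)=\cO_X(\lfloor w\rfloor)$. The sections of this sheaf on $U$ are the holomorphic functions $g$ on $U\cap X^*$ such that $|z^wg|$ is locally bounded on $U$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The torus $\bT=\Hom(P^\gp,\bC^\times)$ acts continuously on $Y_{\log}$, and transitively on $\tau^{-1}O$. The stabilizer of $x\in O$ is $\Hom(\oM_x^\gp,\bC^\times)$, and that of $y\in T_x$ is $\Hom(\oM_x^\gp,\bR_{>0})$. For a section $g$ near $y$, the function $a\mapsto g(ay)$ is holomorphic near $1\in\bT$, since it is the uniform limit of the functions $a\mapsto g(ay')$ as $y'\in X^*$ tends to $y$. It is invariant under the second stabilizer, hence locally invariant under the first.

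(b) By Lemma \ref{lem:pieces}, the sheaf $\cO(0)_w$ is the divisorial sheaf $\cO_X(\lfloor w\rfloor)$. It is contained in $\tau_*\cH(w)$, whose sections satisfy the boundedness condition because $\tau$ is proper. By Riemann's extension theorem, a function that satisfies this condition is a section of $\cO_X(\lfloor w\rfloor)$ away from the orbits of codimension at least two. It is then a section everywhere, as this sheaf is reflexive and $X$ is normal.
\end{proof}

By (a), the transition matrices of a vector bundle $V$ are locally constant on $T_x$. So the fibers $V|_y$, $y\in T_x$, form a local system, functorially in $V$.

\begin{definition}
A vector bundle $V$ is \emph{fiberwise unitary} if, for all $x\in X$ and $y\in T_x$, the representation of $\Gamma_x$ on $V|_y$ is a direct sum of unitary characters.
\end{definition}

The bundle $\cH(w)$ has monodromy $\chi_{-w}$. Twists and pullbacks of fiberwise unitary bundles are fiberwise unitary.

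\begin{theorem}\label{thm:bundles}
The functors $\Psi_\cH$ and $\Phi$ are quasi-inverse equivalences between parabolic bundles on $X$ with real weights and fiberwise unitary vector bundles on $(\Xl,\cH)$.
\end{theorem}

The theorem rests on the following lifting property.

\begin{proposition}\label{prop:lift}
Let $V$ be fiberwise unitary and $y\in T_x$. Every $\Gamma_x$-invariant vector in $V|_y$ is the value of a section of $V$ on a neighborhood of $T_x$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:bundles}, assuming Proposition \ref{prop:lift}]
Choose a basis of eigenvectors of $V|_y$, with characters $\chi_{w_i}$. The proposition, applied at $x$ to the bundles $V(w_i)$, gives a map $\bigoplus_i\cH(-w_i)\to V$ near $T_x$ which is bijective on the fiber at $y$. On $T_x$ it is a map of local systems, so it is bijective on all fibers there. Hence
\begin{equation}\label{eq:split}
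V\cong\textstyle\bigoplus_i\cH(-w_i)\quad\text{on a neighborhood of }T_x .
\end{equation}
By Lemma \ref{lem:functions}(b), the unit of the adjunction $(\Psi_\cH,\Phi)$ is an isomorphism for $\cO(w)$, and therefore the counit is an isomorphism for $\cH(w)$. Both conditions are local on $X$, and the theorem follows.
\end{proof}

Note that \eqref{eq:split} at $x$ uses the proposition only at $x$. We will also need an elementary fact.

\begin{lemma}\label{lem:constant}
Let $A$ be a holomorphic matrix function on a connected manifold, all of whose values are diagonalizable with eigenvalues of modulus one. Then its characteristic polynomial is constant, and $Q(A)=0$ for some $Q\in\bC[T]$ with simple roots of modulus one.
\end{lemma}

\begin{proof}
On the open set where the number of distinct eigenvalues is maximal, they are locally holomorphic functions. They have modulus one, so they are locally constant. By analytic continuation the characteristic polynomial is constant, and we take for $Q$ its reduced part.
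\end{proof}

\subsection{Normal crossings}
Let $X=\Delta^n$ be a polydisc, with the log structure given by the divisors $D_j=\{z_j=0\}$, $1\leq j\leq r$. Let $D_j^\circ$ be the complement in $D_j$ of the other divisors. For a vector bundle $V$, the rotation of the $j$-th angle gives a monodromy operator $\gamma_j$ on the fibers of $V$ over $\tau^{-1}D_j$. In a local frame it is a product of transition matrices. So it is continuous, and by Lemma \ref{lem:functions}(a) it depends holomorphically on the point of $D_j^\circ$.

\begin{lemma}\label{lem:generic}
Suppose that, for each $j$, the operator $\gamma_j$ is diagonalizable with eigenvalues of modulus one over $D_j^\circ$. Then $Q_j(\gamma_j)=0$ on all of $\tau^{-1}D_j$, for a polynomial $Q_j$ with simple roots of modulus one. Any bundle that satisfies such equations is fiberwise unitary.
\end{lemma}

\begin{proof}
The set $\tau^{-1}D_j^\circ$ is connected and dense in $\tau^{-1}D_j$, so the first claim follows from Lemma \ref{lem:constant}. For the second, $\Gamma_x$ is generated by the commuting elements $\gamma_j$ with $x\in D_j$.
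\end{proof}

Assume $r\geq1$ and write $z=z_r=\rho e^{i\theta}$. Then $\Xl=[0,1)\times\bS^1\times S$, where $S$ is the Kato-Nakayama space of the polydisc in the other variables. The next lemma is the analytic core of the proof.

\begin{lemma}\label{lem:one.variable}
Let $V$ be fiberwise unitary of rank $d$, and $s_0\in S$. Near the circle $\{0\}\times\bS^1\times\{s_0\}$ we have $V\cong\bigoplus_{k=1}^d\cH(a_kD_r)$, with $0\leq a_k<1$.
\end{lemma}

\begin{proof}
\emph{The boundary values.} Cover $\bS^1$ by finitely many small open arcs $I_i$, such that $V$ has a frame $e_i$ near $\{0\}\times\overline{I_i}\times\{s_0\}$. Write $e_j=e_ig_{ij}$. The matrices $g_{ij}(0,\theta,s)$ are locally constant in $\theta$. As functions of $s$ they are H\"older, and they are holomorphic in the interior of $S$, being uniform limits of such functions. So they define a local system of free $\cH_{S,s_0}$-modules on $\bS^1$. Its monodromy is killed by $Q_r$, so it is the direct sum of its eigenspaces. These are free, as $\cH_{S,s_0}$ is local. After multiplying each $e_i$ by an invertible matrix that depends only on $s$, we may therefore assume that
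$$
g_{ij}(0,\theta,s)=u_{ij},
$$
where the $u_{ij}$ are the locally constant diagonal transition matrices of a direct sum $\bU$ of unitary local systems of rank one. We will show that $V\cong\bU\otimes_\bC\cH$ near the circle, which is the assertion.

\emph{Passing to a Banach algebra.} Choose a compact neighborhood $K$ of $s_0$ and numbers $\rho_0,\epsilon>0$, such that each $g_{ij}$ is $2\epsilon$-H\"older on $[0,\rho_0]\times\overline{I_i\cap I_j}\times K$. Let $\mathfrak B$ be the Banach algebra of $\epsilon$-H\"older $d\times d$ matrix functions on $K$ whose entries are sections of $\cH_S$ on the interior of $K$. The inequality $\min(a,b)^{2\epsilon}\leq a^\epsilon b^\epsilon$, applied to double differences, shows that $g_{ij}$ is an $\epsilon$-H\"older function of $(\rho,\theta)$ with values in $\mathfrak B$. Put $t=\log z=\xi+i\theta$. Then $g_{ij}$ is a holomorphic $\mathfrak B$-valued function of $t$, since Cauchy's formula can be checked at each point of $K$. Moreover
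$$
\|g_{ij}-u_{ij}\|=O(e^{\epsilon\xi})\qquad(\xi\to-\infty).
$$

Let $\beta_k(\theta)$ be a smooth partition of unity subordinate to the arcs. Over $I_i$ put $h_i=\sum_k\beta_kg_{ik}u_{ki}$, and write $\bar\partial=\partial/\partial\bar t$. Then $h_i=g_{ij}h_ju_{ji}$, and both $h_i-1$ and $\bar\partial h_i=\sum_k(\bar\partial\beta_k)(g_{ik}u_{ki}-1)$ are $O(e^{\epsilon\xi})$. For $\xi\ll0$, the matrices $h_i^{-1}\bar\partial h_i$ therefore define a smooth section $A$ of $\End(\bU)$, with coefficients in $\mathfrak B$, of norm $O(e^{\epsilon\xi})$. Multiply $A$ by a cutoff function of $\xi$, with values in $[0,1]$, equal to $1$ for $\xi\leq\xi_0-1$ and to $0$ for $\xi\geq\xi_0$. Then $A$ is defined on the whole cylinder $\bC/2\pi i\bZ$, and $\sup\|A\|\to0$ as $\xi_0\to-\infty$.

\emph{The $\bar\partial$-equation.} On the universal cover of the cylinder, each matrix entry of a section of $\End(\bU)$ satisfies $f(t+2\pi i)=e^{2\pi ib}f(t)$ for some $b\in(0,1]$. The kernel
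$$
G_b(t)=\frac1\pi\,\frac{e^{bt}}{e^t-1}
$$
satisfies the same relation. Modulo $2\pi i\bZ$ its only pole is at $0$, with principal part $1/\pi t$. Fix $\delta>0$ smaller than $\epsilon$ and than all the $b$ that occur. The function $e^{-\delta\xi}|G_b|$ is $O(e^{(b-\delta)\xi})$ as $\xi\to-\infty$ and $O(e^{-\delta\xi})$ as $\xi\to+\infty$. So it is integrable on the cylinder.

Consider the Banach space of continuous sections of $\End(\bU)$ with coefficients in $\mathfrak B$ for which $\sup e^{-\delta\xi}\|\cdot\|$ is finite. It contains $A$. Entrywise convolution with the kernels $G_b$ is a bounded operator $G$ on this space, and $\bar\partial G=\id$ in the sense of distributions. For $\xi_0\ll0$ the map $\kappa\mapsto-G(A+A\kappa)$ is a contraction. Its fixed point satisfies $\bar\partial\kappa=-A(1+\kappa)$. Let $\kappa_i$ be its matrix over $I_i$, and put $\phi_i=h_i(1+\kappa_i)$. For $\xi<\xi_0-1$ we then have
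$$
\bar\partial\phi_i=0,\qquad g_{ij}\phi_j=\phi_iu_{ij},\qquad\|\phi_i-1\|=O(\rho^\delta).
$$

\emph{Regularity.} By Weyl's lemma $\phi_i$ is holomorphic in $t$. Over compact subarcs of $I_i$, Cauchy's estimate gives $\|\partial_\theta\phi_i\|=O(\rho^\delta)$ and $\|\partial_\rho\phi_i\|=O(\rho^{\delta-1})$. Hence $\phi_i$, extended by $1$ at $\rho=0$, is a $\delta$-H\"older function of $(\rho,\theta)$ with values in $\mathfrak B$. So it is an invertible matrix of sections of $\cH$ near $\rho=0$. The frames $e_i\phi_i$ have transition matrices $u_{ij}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift} for normal crossings]
We may assume that $X=\Delta^n$ and $x=0$. We use induction on $r$, the case $r=0$ being trivial. Let $X'$ be the polydisc with the log structure given by $D_1,\dots,D_{r-1}$, let $\cH'$ be its sheaf of H\"older functions, and let $q\colon\Xl\to X'_{\log}=\Delta\times S$ be the projection.

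For $0\leq a<1$ we have $q_*\cH(aD_r)=\cH'$. Indeed, a section of the left side near $(0,s_0)$ is a function $g(z,s)$ which is holomorphic in $z\neq0$ and is $O(|z|^{-a})$. Its singularity at $z=0$ is removable. So it is given by its Cauchy integral over a fixed small circle, and is a section of $\cH'$. The opposite inclusion holds because $z^a\in\cH$.

By Lemma \ref{lem:one.variable}, the sheaf $V'=q_*V$ is thus a vector bundle on $X'_{\log}$. It agrees with $V$ where $z\neq0$. So the equations $Q_j(\gamma_j)=0$, $j<r$, hold for $V'$ on a dense subset, and hence everywhere. By Lemma \ref{lem:generic}, $V'$ is fiberwise unitary.

The map $q^*V'\to V$ is locally the sum of the inclusions $\cH\subseteq\cH(a_kD_r)$. On the fiber at $y$, such an inclusion is bijective if $a_k=0$ and zero otherwise. So the image of $V'|_{q(y)}\to V|_y$ is the space of $\gamma_r$-invariants. This map is $\Gamma_x$-equivariant and its source is semisimple. Hence every invariant vector of $V|_y$ lifts to an invariant vector of $V'|_{q(y)}$. By induction the latter extends to a section of $V'$ near $q(T_x)$, which is a section of $V$ near $T_x$.
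\end{proof}

The functor $\tau_*$ is not exact on $\cH$-modules, since $\cH$ contains no logarithms. The following substitute will suffice.

\begin{lemma}\label{lem:exact}
Let $X=\Delta^n$ as above, let $Z$ be an effective divisor supported on $\bigcup_jD_j$, and let $V$ be fiberwise unitary. Let $c>0$ be such that $1$ is not an eigenvalue of $\gamma_j$ on $V(-cZ)$, for any component $D_j$ of $Z$. Then $\tau_*V\to\tau_*\big(V/V(-cZ)\big)$ is surjective.
\end{lemma}

\begin{proof}
Let $g$ be a section of $V/V(-cZ)$ over the preimage of a small polydisc around a point $x$. The pairs $(v,h)\in V\oplus\cH$ such that $v$ maps to $hg$ form an extension
$$
0\to V(-cZ)\to\widetilde V\to\cH\to0,
$$
so $\widetilde V$ is a vector bundle. Away from $Z$ it equals $V\oplus\cH$. Over a component $D_j$ of $Z$, the operator $\gamma_j$ is diagonalizable on the subbundle and on the quotient, with disjoint sets of eigenvalues of modulus one. So it is diagonalizable on $\widetilde V$. By Lemma \ref{lem:generic}, $\widetilde V$ is fiberwise unitary. Thus $1\in\cH|_y$ lifts to an invariant vector, and then to a section $(v,h)$ near $T_x$ with $h(y)=1$. By Lemma \ref{lem:functions}(b), $h$ is a unit of $\cO_{X,x}$, and $v/h$ lifts $g$.
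\end{proof}

\subsection{Toric singularities}
We will resolve the singularities, construct a section on the resolution, and descend it. We first record three tools.

Let $Y=\Hom(P,\bC)$ have closed orbit $O\neq Y$, with ideal $I$. Choose a projective toric resolution $f\colon Y'\to Y$ such that $I\cO_{Y'}=\cO_{Y'}(-Z)$ for an invariant divisor $Z$. Then $Z$ has support $f^{-1}O$, and $-Z$ is base point free. We write $f$ also for the proper surjection $Y'_{\log}\to Y_{\log}$.

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{itemize}
\item[(a)] For $w\in P^\gp\otimes\bR$, $c\geq0$ and $q>0$, we have $R^qf_*\cO_{Y'}(\lfloor f^*w-cZ\rfloor)=0$.
\item[(b)] Let $\zeta$ be a monomial local equation of $Z$, and $\eta>0$. A local section $g$ of $\cH$ on $Y'_{\log}$ with $|g|=O(|\zeta|^{2\eta})$ lies in $\zeta^\eta\cH$.
\item[(c)] If $g$ is a function on an open subset of $Y_{\log}$ and $g\circ f$ is locally H\"older, then so is $g$.
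\end{itemize}
\end{lemma}

\begin{proof}
(a) Add to $w$ a small element of $P_\bR$, and decrease $c$ slightly if it is irrational, so that both become rational. The coefficients of $D=f^*w-cZ$ increase by small non-negative amounts, so $\lfloor D\rfloor$ does not change. Now $lD$ is Cartier and base point free for some integer $l>0$. By Demazure's theorem, a base point free invariant divisor on a toric variety whose fan has convex support has no higher cohomology \cite[Theorem 9.2.3]{CLS}. The $l$-th power map $[l]\colon Y'\to Y'$ is finite, and $\cO(\lfloor D\rfloor)$ is the direct summand of $[l]_*\cO(lD)$ spanned by the monomials with exponent in $lP^\gp$. So $\cO(\lfloor D\rfloor)$ has no higher cohomology either. This proves the algebraic statement, and proper direct images of coherent sheaves commute with analytification.

(b) The phase of $\zeta^\eta$ is a smooth function of the angles. So it suffices to show that $g|\zeta|^{-\eta}$, extended by zero, is H\"older. Let $g$ be $\beta$-H\"older, and note that $|\zeta|$ is Lipschitz. Fix $0<\kappa<1$ and take two points at distance $d\leq1$. If $|\zeta|\leq d^\kappa$ at one of them, both values are $O(d^{\kappa\eta})$. Otherwise their difference is $O(d^{\beta-\kappa\eta}+d^{1-\kappa(1+\eta)})$. For small $\kappa$ all three exponents are positive.

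(c) The spaces $Y_{\log}$ and $Y'_{\log}\subseteq Y'\times\Hom(P^\gp,\bS^1)$ are semialgebraic subsets of Euclidean spaces, via a real algebraic embedding of projective space, and $f$ is semialgebraic. Let $K'$ be the preimage of a small compact semialgebraic neighborhood of a given point. Put $R=\{(a,b)\in K'\times K'\mid f(a)=f(b)\}$. The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} says that if $\varphi,\psi$ are continuous semialgebraic functions on a compact semialgebraic set and $\psi$ vanishes on the zeros of $\varphi$, then $|\psi|^N\leq C|\varphi|$ for some $N$ and $C$. It gives
$$
\mathrm{dist}((a,b),R)^N\leq C\,\mathrm{dist}(f(a),f(b)).
$$
The function $g(f(a))-g(f(b))$ on $K'\times K'$ is $\beta$-H\"older for some $\beta>0$, and vanishes on $R$. Hence it is $O(\mathrm{dist}(f(a),f(b))^{\beta/N})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift} in general]
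We use induction on the rank of $\oM^\gp_x$, the case of rank zero being trivial. We may assume that $X$ is open in $Y$ and that $x\in O$, and we shrink $X$ around $x$ whenever needed. Put $X'=f^{-1}X$, with projection $\tau'\colon X'_{\log}\to X'$. The proposition is known on $X'$. By induction it is also known at the points of $X\setminus O$, where the rank is smaller.

\medskip
\emph{A split model}:
\medskip

By Lemma \ref{lem:functions}(a), restriction of functions is a surjection $\cH\to\tau^{-1}\cO_O$. Put $\overline V=V\otimes_\cH\tau^{-1}\cO_O$. On $T_x$ this is a local system of free $\cO_{O,x}$-modules. An element of $\Gamma_x$ acts by a holomorphic matrix, whose value at a nearby point $x'\in O$ is a monodromy operator of $V$ on $T_{x'}$. By Lemma \ref{lem:constant}, the local system is the direct sum of its eigenspaces for unitary characters, and these are free. So, after shrinking, there are a bundle $V^0=\bigoplus_i\cH(w_i)$ and an isomorphism $\overline\phi\colon\overline{V^0}\to\overline V$. We take $w_i=0$ whenever the character is trivial. The given invariant vector is then the value at $y$ of $\overline\phi(v^0)$, for a constant section $v^0$ of the trivial summands of $V^0$.

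Cover $T_x$ by finitely many relatively compact open sets, such that $\overline\phi$ lifts to an isomorphism $\phi_i\colon V^0\to V$ near the closure of the $i$-th one. After shrinking $X$ they cover $\Xl$. The entries of $\phi_i-\phi_j$ vanish on $\tau^{-1}O$, and are locally $2\eta$-H\"older for a single $\eta>0$. Let $p_1,\dots,p_k$ be the non-invertible elements among the chosen generators of $P$; the $z^{p_l}$ generate $I$. Setting these coordinates to zero shows that the distance to $\tau^{-1}O$ is $O(\max_l|z^{p_l}|)$, and on $X'$ this is locally $O(|\zeta|)$. By Lemma \ref{lem:tools}(b), the maps $f^*\phi_i$ glue to an isomorphism
\begin{equation}\label{eq:model}
f^*V^0/f^*V^0(-\eta Z)\cong f^*V/f^*V(-\eta Z).
\end{equation}

Around a component of $Z$ of multiplicity $\mu$, the bundles $f^*V$ and $f^*V^0$ have the same finitely many eigenvalues. Twisting by $-cZ$ multiplies them by $e^{2\pi ic\mu}$. We are free to decrease $\eta$. By avoiding a countable set of values, we arrange that $1$ is never such an eigenvalue for $c=k\eta$ with $k\geq1$ an integer.

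\medskip
\emph{A section on the resolution}:
\medskip

For $k\geq0$ put
$$
\cF_k=\tau'_*\big(f^*V(-k\eta Z)\big),\qquad\cF_k^0=\tau'_*\big(f^*V^0(-k\eta Z)\big).
$$
These sheaves are coherent, by \eqref{eq:split} on $X'$ and Lemma \ref{lem:functions}(b). By Lemma \ref{lem:exact},
$$
\cF_k/\cF_{k+1}=\tau'_*\Big(\big(f^*V/f^*V(-\eta Z)\big)\otimes_\cH\cH(-k\eta Z)\Big),
$$
and likewise for $V^0$. So \eqref{eq:model} gives $\cF_k/\cF_{k+1}\cong\cF^0_k/\cF^0_{k+1}$. The sheaves $\cF_k^0=\bigoplus_i\cO_{X'}(\lfloor f^*w_i-k\eta Z\rfloor)$ have no higher direct images, by Lemma \ref{lem:tools}(a). Hence $R^1f_*(\cF_k/\cF_{k+1})=0$ for all $k$, and $R^1f_*\cF_k\to R^1f_*\cF_1$ is surjective for all $k\geq1$.

If $(k-1)\eta\geq n$, then $\cF_k\subseteq\cF_1(-nZ)=I^n\cF_1\subseteq\fm_x^n\cF_1$. It follows that the map
$$
(R^1f_*\cF_1)_x\to\varprojlim_nH^1(f^{-1}(x),\cF_1/\fm_x^n\cF_1)
$$
is zero. By Grauert's finiteness and comparison theorems \cite[Chapter III]{BS}, the source is a finite $\cO_{X,x}$-module and this is the map to its completion, which is injective. So $(R^1f_*\cF_1)_x=0$, and $f_*\cF_0\to f_*(\cF_0/\cF_1)$ is surjective at $x$. After shrinking, we obtain a section $\sigma$ of $f^*V$ on $X'_{\log}$ which lifts the image of $v^0$ under \eqref{eq:model}.

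\medskip
\emph{Descent}:
\medskip

We claim that $\sigma$ is constant on the fibers of $f\colon X'_{\log}\to\Xl$. Over $\tau^{-1}O$ its values are those of $\overline\phi(v^0)$, so the claim holds there. Over a neighborhood $U$ of a point of $X\setminus O$, the bundle $V$ is a sum of line bundles $\cH(w)$, by \eqref{eq:split}. The components of $\sigma$ are then holomorphic functions $g$ on $U\cap X^*$ such that $|z^wg|$ is locally bounded on $f^{-1}U$. Since $f$ is proper, it is locally bounded on $U$. By Lemma \ref{lem:functions}(b), $\sigma$ is the pullback of a section of $V$ over $\tau^{-1}U$. This proves the claim.

Thus, in any local frame of $V$, the coordinates of $\sigma$ are pulled back from functions on $\Xl$. These are holomorphic on $X^*$, and locally H\"older by Lemma \ref{lem:tools}(c). So $\sigma$ descends to a section of $V$, whose value at $y$ is the given vector.
\end{proof}

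This completes the proof of Theorem \ref{thm:bundles}.

\begin{remark}
Two examples on the disc show the limits of Theorem \ref{thm:bundles}.

H\"older continuity cannot be replaced by continuity. Let $\cC$ be the sheaf of continuous functions on $\Xl$ that are holomorphic on $X^*$. The ratio of two branches of $\log z$ tends to $1$ at the boundary, so $\cC\log z$ is a line bundle with trivial monodromy on $T_0$. If it came from a parabolic line bundle, it would have a generator near $T_0$. This would be a holomorphic function on a punctured disc with modulus comparable to $|\log|z||$, and there is none.

The theorem also does not extend to all finitely presented sheaves. The branches of $z\log z$ define a non-constant global section of $\cH/z\cH$, while the endomorphisms of $\cO(0)/z\cO(0)$ are the constants. So $\Psi_\cH$ is not full on torsion sheaves, and for those one has to use $\OL$ and Theorem \ref{thm:main}.
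\end{remark}

\end{document}
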